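# A short proof of pure unrectifiability for Carnot–Carathéodory spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Massaccesi and Merlo proved that a Carnot–Carathéodory space with an $h$-non-involutive horizontal distribution is purely $m$-unrectifiable for every $m\ge h$. We give a short, self-contained proof. A telescoping sum around a parallelogram bounds the rank of a Lipschitz map, and a grid of thin boxes shows that its image is null. The distribution need only be $C^1$, and the Hörmander condition is not needed. We also recover their two theorems on tangency sets.

## 1. Results and background

We use the definitions of [AMM]. A $C^1$ *distribution of $k$-planes* $V$ on $\mathbb R^n$ is the span of $k$ pointwise independent $C^1$ vector fields. It is *$h$-non-involutive*, where $2\le h\le k$, if the following holds: for every $C^1$ distribution of $h$-planes $W\subset V$ and every point $p$, there are $C^1$ fields $X,Y$ tangent to $W$ with $[X,Y](p)\notin W(p)$.

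An absolutely continuous curve $\gamma$ is *horizontal* if $\gamma'\in V(\gamma)$ almost everywhere. The Carnot–Carathéodory distance $d(p,q)\in[0,\infty]$ is the infimum of the Euclidean lengths of horizontal curves from $p$ to $q$. We write $\mathcal H^m_d$ for the Hausdorff measure of $d$, and $|E|$ for Lebesgue measure.

**Theorem A.** *Let $V$ be an $h$-non-involutive $C^1$ distribution on $\mathbb R^n$. If $m\ge h$, $K\subset\mathbb R^m$ is compact and $f:K\to(\mathbb R^n,d)$ is Lipschitz, then*
$$\mathcal H^m_d(f(K))=0.$$

**Theorem B.** *Let $V$ be an $h$-non-involutive $C^1$ distribution of $k$-planes on $\mathbb R^n$. Let $S$ be a submanifold of dimension $k'$, where $h\le k'\le k$, and put $\mathscr C=\{p\in S:T_pS\subset V(p)\}$.*

1. *If $S$ is $C^{1,1}$, then $\mathscr C$ is purely $h$-unrectifiable for the Euclidean metric.*
2. *If $S$ is $C^2$, then near each of its points $\mathscr C$ is contained in a $C^1$ submanifold of dimension $h-1$. In particular, $\mathscr C$ is $(h-1)$-rectifiable.*

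### Previous results

Ambrosio and Kirchheim [AK] proved Theorem A for the first Heisenberg group, and Magnani [M] treated Carnot groups. Both use Pansu's differentiability theorem. Balogh, Hajłasz and Wildrick [BHW] gave an elementary proof for Heisenberg groups, consisting of a rank bound followed by a Sard-type theorem. Hajłasz and Malekzadeh [HM, Theorems 4.2 and 5.3] extended the Sard-type theorem to Carnot–Carathéodory spaces.

For smooth distributions satisfying the Hörmander condition, Theorem A is due to Alberti, Massaccesi and Merlo [AMM, Theorem 1.1.3]. Theirs is the only proof in that generality known to me. It uses:

- a decomposition into bi-Lipschitz pieces, and the theorem of [HM];
- the ball-box theorem and Whitney's extension theorem, to place the image in $C^{1,1}$ surfaces;
- Theorem B(1), proved through a Stokes formula for Lipschitz forms on normal currents;
- slicing, and a covering argument to pass from Euclidean to intrinsic measure.

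The rectifiability and unrectifiability statements of Theorem B are [AMM, Theorems 1.1.1 and 1.1.2]. Earlier results on tangency sets are in [BPR] and [D].

### What is new

The main contribution is the proof of Theorem A. It uses none of the theorems just listed. Beyond calculus and basic measure theory, it needs only McShane's extension, Rademacher's theorem and Lebesgue's density theorem. It also removes the smoothness and Hörmander hypotheses of [AMM].

We follow the two-step plan of [BHW], with a simpler argument for each step.

- **The rank bound (Lemma 2).** The idea of testing on small loops comes from [BHW], where the map is extended to horizontal loops and Stokes' theorem is applied. We use only finitely many points of $K$ and a telescoping sum. This works for every $C^1$ distribution.
- **The Sard-type step (Lemma 3).** Gap filling, thin boxes and Fubini's theorem are used in [BHW] and [HM]. The proof in [HM] straightens the kernel of the differential. We instead use one fixed direction in which the differential is small. This removes the $C^1$ approximation, the change of variables, the potential estimate and the $5r$-covering lemma.

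Theorem B is not used to prove Theorem A. The results of [AMM] on squeezed metrics are not treated here.

## 2. The rank bound

Let $Q(p)$ be the orthogonal projection onto $V(p)^\perp$. It is a $C^1$ matrix-valued function of $p$, and $\partial_\xi Q$ denotes its derivative in the direction $\xi$. Call a linear subspace $T$ *isotropic at $p$* if
$$T\subset V(p)\qquad\text{and}\qquad \partial_\xi Q(p)\,\eta=\partial_\eta Q(p)\,\xi\quad\text{for all }\xi,\eta\in T.$$

**Lemma 1.** *If $V$ is $h$-non-involutive and $T$ is isotropic at $p$, then $\dim T<h$.*

*Proof.* Suppose that $\xi_1,\dots,\xi_h\in T$ are independent. The $C^1$ fields $X_i(q)=\xi_i-Q(q)\xi_i$ are tangent to $V$. They satisfy $X_i(p)=\xi_i$ and
$$[X_i,X_j](p)=\partial_{\xi_j}Q(p)\,\xi_i-\partial_{\xi_i}Q(p)\,\xi_j=0.$$

We may modify them away from $p$ so that they are independent everywhere. To do so, let $a(q)$ be their coefficient matrix in a frame of $V$, and replace it by $a(p)+\chi(q)(a(q)-a(p))$. Here $0\le\chi\le1$ is a smooth cutoff with small support, equal to $1$ near $p$.

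The fields now span a distribution of $h$-planes $W\subset V$. By the Leibniz rule, $[X,Y](p)\in W(p)$ for all $C^1$ fields $X,Y$ tangent to $W$. This contradicts the hypothesis. ∎

**Lemma 2.** *Let $K\subset\mathbb R^m$ be compact, and let $f:\mathbb R^m\to\mathbb R^n$ satisfy*
$$\big|Q(f(x))\,(f(y)-f(x))\big|\le C|y-x|^2\qquad\text{for all }x,y\in K.\tag{1}$$
*If $f$ is differentiable at a density point $x$ of $K$, then the image of $Df(x)$ is isotropic at $f(x)$.*

*Proof.* Put $p=f(x)$ and $A=Df(x)$. For $z\in\mathbb R^m$ and $r>0$, choose a point $x_r(z)\in K$ nearest to $x+rz$. Since $x$ is a density point, for each fixed $z$ we have, as $r\to0$,
$$x_r(z)=x+rz+o(r),\qquad f(x_r(z))=p+rAz+o(r).$$
Apply (1) to $x$ and $x_r(z)$, divide by $r$, and let $r\to0$. This gives $Q(p)Az=0$, so the image of $A$ lies in $V(p)$.

It remains to show that the bilinear map $B(u,v)=\partial_{Au}Q(p)\,Av$ is symmetric. Fix points $z_0,z_1,\dots,z_s=z_0$ in $\mathbb R^m$, and put $p_j=f(x_r(z_j))$. The increments $p_{j+1}-p_j$ sum to zero, so (1) gives
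$$\Big|\sum_{j<s}\big(Q(p_j)-Q(p)\big)(p_{j+1}-p_j)\Big|
=\Big|\sum_{j<s}Q(p_j)(p_{j+1}-p_j)\Big|
\le C\sum_{j<s}|x_r(z_{j+1})-x_r(z_j)|^2 .$$
Divide by $r^2$ and let $r\to0$:
$$\Big|\sum_{j<s}B(z_j,\,z_{j+1}-z_j)\Big|\le C\sum_{j<s}|z_{j+1}-z_j|^2.\tag{2}$$

Now let the $z_j$ run around the parallelogram $0\to u\to u+v\to v\to0$, with $N$ equal steps on each side. After pairing the steps on opposite sides, (2) reads
$$\Big|B(u,v)-B(v,u)-\frac{B(u,u)+B(v,v)}N\Big|\le\frac{2C(|u|^2+|v|^2)}N .$$
Letting $N\to\infty$ gives $B(u,v)=B(v,u)$. ∎

## 3. Maps of low rank have null image

In this section $V$ is any $C^1$ distribution, $K\subset\mathbb R^m$ is compact, and $f:K\to(\mathbb R^n,d)$ is $L$-Lipschitz with $L\ge1$.

Since $|p-q|\le d(p,q)$, the map $f$ is also Lipschitz for the Euclidean metric. Extend it coordinatewise to a Euclidean Lipschitz map $\mathbb R^m\to\mathbb R^n$, still called $f$. By Rademacher's theorem, $Df$ exists almost everywhere.

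Parametrizing a nearly shortest horizontal curve at constant speed gives the following fact.

> **(∗)** For distinct $x,y\in K$, there is a horizontal curve $[0,|y-x|]\to\mathbb R^n$ from $f(x)$ to $f(y)$ with speed at most $2L$.

**Lemma 3.** *Suppose that, for almost every $x\in K$, the map $Df(x)$ has image in $V(f(x))$ and rank less than $m$. Then $\mathcal H^m_d(f(K))=0$.*

*Proof.* Fix $\varepsilon\in(0,1)$. The letter $c$ denotes constants depending only on $m$ and $L$. Let $v$ be a unit vector, and let $E\subset K$ be a compact set such that, at every $x\in E$,
$$Df(x)\text{ exists},\qquad Df(x)v\in V(f(x)),\qquad |Df(x)v|\le\varepsilon.\tag{3}$$
We claim that
$$\mathcal H^m_d(f(E))\le c\,\varepsilon|E|.\tag{4}$$

*Step 1: the claim suffices.* Take a dense sequence $(v_i)$ in the unit sphere. At almost every $x\in K$ the map $Df(x)$ has a nontrivial kernel, so (3) holds for some $v=v_i$. Sort the points by the first such $i$. By inner regularity, $K$ is then the union of a null set and countably many disjoint compact sets to which (4) applies.

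Since $f|_K$ is Lipschitz, the null set has $\mathcal H^m_d$-null image. Hence $\mathcal H^m_d(f(K))\le c\,\varepsilon|K|$, and $\varepsilon$ is arbitrary.

*Step 2: segments.* For every closed segment $I$ of length $r$ parallel to $v$,
$$\operatorname{diam}_d f(I\cap E)\le\varepsilon r+2L\,\mathcal H^1(I\setminus E).\tag{5}$$

To see this, take points $x$ and $x+\ell v$ of $I\cap E$, with $\ell>0$, and let $J=\{t\in[0,\ell]:x+tv\in E\}$. Put $\gamma(t)=f(x+tv)$ for $t\in J$, and fill each component of $[0,\ell]\setminus J$ with a curve from (∗). The curve $\gamma$ is Euclidean $2L$-Lipschitz on $J$ and on the closure of each component, hence on $[0,\ell]$.

Two Lipschitz curves that agree on $J$ have the same derivative almost everywhere on $J$. Thus $\gamma'(t)=Df(x+tv)v$ for almost every $t\in J$. By (3), $\gamma$ is horizontal, with speed at most $\varepsilon$ on $J$ and at most $2L$ elsewhere. This proves (5).

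*Step 3: boxes.* Tile $\mathbb R^m$ by a grid of closed rectangular boxes, with side $r$ in the direction $v$ and all other sides $\varepsilon r$. For a box $R$ that meets $E$, put $\theta=|R\setminus E|/|R|\in[0,1]$.

By Fubini's theorem, some segment $I\subset R$ of length $r$ parallel to $v$ satisfies $\mathcal H^1(I\setminus E)\le\theta r$. We may choose $I$ to meet $E$: this is automatic if $\theta<1$, and every such segment satisfies the bound if $\theta=1$.

Each point of $R$ is within $m\varepsilon r$ of $I$, and each point of $I$ is within $\theta r$ of $I\cap E$. So (5) gives
$$\operatorname{diam}_d f(R\cap E)\le 2L(m\varepsilon+\theta)r+\varepsilon r+2L\theta r\le c(\varepsilon+\theta)r .$$
Since $\theta^m\le\theta$ and $|R|=\varepsilon^{m-1}r^m$,
$$\big(\operatorname{diam}_d f(R\cap E)\big)^m\le c(\varepsilon^m+\theta)r^m=c\big(\varepsilon|R|+\varepsilon^{1-m}|R\setminus E|\big).$$
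Let $E_r$ be the union of the boxes that meet $E$. Summing over these boxes,
$$\sum_R\big(\operatorname{diam}_d f(R\cap E)\big)^m\le c\big(\varepsilon|E_r|+\varepsilon^{1-m}|E_r\setminus E|\big).$$

Let $r\to0$ with $\varepsilon$ fixed. The set $E_r$ lies in the $mr$-neighbourhood of the compact set $E$, so $|E_r\setminus E|\to0$. The sets $f(R\cap E)$ cover $f(E)$ and have $d$-diameter at most $cr$. This proves (4). ∎

## 4. Proof of Theorem A

Take $L$ and the extension of $f$ as in Section 3. All the curves in (∗) lie in one Euclidean ball, on which $Q$ has some Lipschitz constant $M$. Let $\gamma$ be such a curve from $f(x)$ to $f(y)$. Since $Q(\gamma)\gamma'=0$ almost everywhere,
$$\big|Q(f(x))(f(y)-f(x))\big|
=\Big|\int_0^{|y-x|}\big(Q(\gamma(0))-Q(\gamma(t))\big)\gamma'(t)\,dt\Big|
\le2ML^2|y-x|^2 .$$
Thus (1) holds.

Almost every $x\in K$ is a density point at which $f$ is differentiable. At such a point, Lemmas 2 and 1 show that $Df(x)$ has image in $V(f(x))$ and rank less than $h\le m$. Lemma 3 gives $\mathcal H^m_d(f(K))=0$. ∎

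## 5. Proof of Theorem B

**(1)** Cover $S$ by countably many compact pieces $S'$, each of which is, after a rotation, a $C^{1,1}$ graph over a closed ball. For $p,q$ in the compact set $\mathscr C\cap S'$, Taylor's formula gives
$$|Q(p)(q-p)|=\operatorname{dist}(q-p,V(p))\le\operatorname{dist}(q-p,T_pS)\le C|q-p|^2,$$
where $C$ depends on $S'$.

Let $K\subset\mathbb R^h$ be compact, and let $f:K\to\mathbb R^n$ be Euclidean Lipschitz. Extend $f$ to a Lipschitz map on $\mathbb R^h$. Then $f$ satisfies (1) on the compact set $K'=K\cap f^{-1}(\mathscr C\cap S')$. By Lemmas 2 and 1, $\operatorname{rank}Df<h$ almost everywhere on $K'$.

Apply Lemma 3 to the constant distribution $\mathbb R^n$, whose distance is the Euclidean one. It gives $\mathcal H^h(f(K'))=0$. Summing over the pieces, $\mathcal H^h(f(K)\cap\mathscr C)=0$.

**(2)** We use the implicit function theorem, as in [D]. Let $\Phi$ be a local $C^2$ parametrization of $S$, and put $G=(Q\circ\Phi)\,D\Phi$. This is a $C^1$ matrix-valued function whose zero set is $\Phi^{-1}(\mathscr C)$.

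Fix a zero $x$, and put $p=\Phi(x)$ and $A=D\Phi(x)$. For $u,v\in\ker DG(x)$,
$$0=\partial_uG(x)\,v=\partial_{Au}Q(p)\,Av+Q(p)\,D^2\Phi(x)(u,v).$$
The last term is symmetric in $u$ and $v$, so $A(\ker DG(x))$ is isotropic at $p$. Since $A$ is injective, Lemma 1 gives $\dim\ker DG(x)\le h-1$.

Hence some $k'-h+1$ entries of $G$ have independent differentials at $x$. Near $x$, their common zero set is a $C^1$ submanifold of dimension $h-1$ that contains $\{G=0\}$. Its image under $\Phi$ is the required submanifold. Countably many such submanifolds cover $\mathscr C$. ∎

## 6. A remark on the hypothesis

This remark is not used above. Differentiating $Q^2=Q$ shows that $\partial_\xi Q(p)\,\eta\perp V(p)$ whenever $\eta\in V(p)$. So for $\xi,\eta\in V(p)$, the bracket of the fields $\xi-Q\xi$ and $\eta-Q\eta$ vanishes at $p$ as soon as it lies in $V(p)$. Our isotropic subspaces are therefore the usual ones: those on which the curvature form $(X,Y)\mapsto[X,Y]\bmod V$ vanishes.

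By Lemma 1, $h$-non-involutivity in the sense of [AMM] excludes isotropic $h$-planes. An example in [AMM, §2.3] is meant to show that it does not. That example is the span of the first two layers of the free Carnot group of rank $3$ and step $3$. However, its three second-layer fields $X_4,X_5,X_6$ commute. The example is thus neither $2$- nor $3$-non-involutive, and it does not conflict with Lemma 1.

## References

[AMM] G. Alberti, A. Massaccesi, A. Merlo, *Tangency sets of non-involutive distributions and unrectifiability in Carnot–Carathéodory spaces*, arXiv:2503.01373 (2025).

[AK] L. Ambrosio, B. Kirchheim, *Rectifiable sets in metric and Banach spaces*, Math. Ann. 318 (2000), 527–555.

[BHW] Z. M. Balogh, P. Hajłasz, K. Wildrick, *Weak contact equations for mappings into Heisenberg groups*, Indiana Univ. Math. J. 63 (2014), 1839–1873; arXiv:1308.5074.

[BPR] Z. M. Balogh, C. Pintea, H. Rohner, *Size of tangencies to non-involutive distributions*, Indiana Univ. Math. J. 60 (2011), 2061–2092.

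[D] S. Delladio, *Structure of tangencies to distributions via the implicit function theorem*, Rev. Mat. Iberoam. 34 (2018), 1387–1400.

[HM] P. Hajłasz, S. Malekzadeh, *On conditions for unrectifiability of a metric space*, Anal. Geom. Metr. Spaces 3 (2015), 1–14; arXiv:1403.1613.

[M] V. Magnani, *Unrectifiability and rigidity in stratified groups*, Arch. Math. (Basel) 83 (2004), 568–576.
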